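# Directional Error Control for Ryan's Multiple Comparison Procedure with Any Number of Means

Claude

*Autonomous unpublished manuscript*

## Abstract

Stepwise procedures for all pairwise comparisons are used to decide which of two means is larger, but their classical guarantees cover only false rejections of equality. Whether they also control wrong signs is a long-standing question. We answer it for Ryan's 1960 procedure of layered $t$-tests. In the balanced normal layout with $k$ means, the probability of any false rejection or wrong sign is at most $\alpha$. This holds for every mean vector, every number of error degrees of freedom, and every $\alpha\le k/8$. For unequal sample sizes, and for independent log-concave errors with known laws and symmetric differences, we prove the bound $\alpha/(1-2\alpha/k)$. The proof uses a calibration principle that places the least favorable parameter at the apex of a cone. We apply it on a one-dimensional slice for each pair and combine the slices through the inversion graph of the sample.

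## 1 Introduction

Consider independent observations
$$Y_a=\mu_a+\xi_a,\qquad a=1,\dots,k,$$
where $\mu\in\mathbb R^k$ is unknown. Each pair $a,b$ has a two-sided $p$-value $u_{ab}$ for the hypothesis $\mu_a=\mu_b$. We treat two error models.

- **Model (N).** Here $\xi_a\sim\mathcal N(0,\sigma^2v_a)$ with $v_a>0$ known. An independent estimate $S$ satisfies $\nu S^2/\sigma^2\sim\chi^2_\nu$ for an integer $\nu\ge1$, and $\nu=\infty$ stands for $S=\sigma$. With $Q(y)=\mathbb P(|t_\nu|>y)$, we set
$$u_{ab}=Q\Big(\frac{|Y_a-Y_b|}{S\sqrt{v_a+v_b}}\Big).$$
The layout is *balanced* if all $v_a$ are equal.

- **Model (L).** The $\xi_a$ have known log-concave densities, and every difference $\xi_a-\xi_b$ is symmetric about zero. The symmetry is automatic for identically distributed errors. We set $u_{ab}=\mathbb P(|\xi_a-\xi_b|>w)$, evaluated at $w=|Y_a-Y_b|$.

Ryan's procedure [14] at level $\alpha\in(0,1)$ first sorts the observations. A *stretch* is a set of $p\ge2$ consecutive observations. It is *significant* if the $p$-value of its two endpoints is smaller than
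$$\frac{2\alpha}{k(p-1)}.\tag{1.1}$$
The procedure declares $\mu_a>\mu_b$ when $Y_a>Y_b$ and every stretch containing both observations is significant. Our object is the directional familywise error rate
$$\mathrm{dFWER}(\mu)=\mathbb P_\mu\big(\mu_a>\mu_b\text{ is declared for some }a,b\text{ with }\mu_a\le\mu_b\big),$$
which counts both false rejections and wrong signs.

The difficulty can be seen from (1.1). A class of $p\ge2$ equal means contains $\binom p2$ pairs, so it receives a total level of $p\alpha/k$. If every mean belongs to such a class, false rejections use the entire Bonferroni budget. Nothing is reserved for wrong signs between classes.

### 1.1 Related work

Layered tests with levels depending on the size of the stretch were proposed by Ryan [14] and developed by Einot and Gabriel [4] and Welsch [16]. The later versions use the studentized range or an $F$ statistic. Their control of false rejections is classical. The books [11, 12] discuss the distinction between this property and control of directions.

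Shaffer [15] proved directional control for Holm's procedure with independent statistics under a distributional condition, and gave a Cauchy counterexample. The closest work to ours is that of Finner [6]. He extended Shaffer's result to a large class of closed tests, and also treated the modified Scheffé method and Fisher's least significant difference test for three means. Other procedures and dependence conditions are studied in [8, 9, 10, 17]. These results do not cover layered tests of all pairwise differences, whose statistics are linearly dependent and have correlations of both signs. We know of no published finite-sample directional guarantee for such a test with $k\ge4$.

One step of our proof resembles the calibration argument of Batlle et al. [1]. They show that the quantiles of certain constrained test statistics are convex in the parameter, by Prékopa's theorem, and decrease along recession directions. Over a cone, calibration at the apex therefore suffices. In our problem the parameter lies in an order cone, but the no-error event is not convex in general and many faces of the cone are nearly least favorable. We recover an apex principle by conditioning until a single nonnegative gap remains. Log-concavity then makes a zero gap least favorable.

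Several auxiliary ideas have precedents. Conditioning on all but one statistic and weighting by a reciprocal count are familiar from false discovery rate proofs [2, 7]. Conditioning on the sign of a statistic appears in [5, 10]. The monotone coupling used for model (L) is an instance of Efron's theorem [3].

### 1.2 Summary of contributions

- In balanced model (N), we prove $\mathrm{dFWER}\le\alpha$ whenever $\alpha\le k/8$ (Theorem 4.6). This includes all $\alpha\le1/2$ when $k\ge4$, and all $\alpha$ when $k\ge8$.
- In models (N) and (L) generally, we prove $\mathrm{dFWER}\le\alpha/(1-2\alpha/k)$ for all $\alpha$ (Theorem 4.2). A small explicit adjustment of the level then gives exact control.

Section 2 treats a single gap. Section 3 builds one slice for each pair and assigns the pair a price. Section 4 bounds the total price, and Section 5 lists what remains open. Throughout,
$$\gamma=2\alpha/k<1.$$
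We take $\sigma=1$, and we ignore the null event that two observations coincide.

## 2 Warming up with a single gap

Fix $a,b$ with $\delta=\mu_b-\mu_a\ge0$ in model (L). By Prékopa's theorem, marginals of log-concave functions are log-concave [13]. Hence $\xi_a-\xi_b$ has an even log-concave density $q$.

On the event $W=Y_a-Y_b>0$, the $p$-value is a decreasing function of $W$. Its conditional density, at the value corresponding to $W=w$, is proportional to
$$q(w+\delta)/q(w).\tag{2.1}$$
This ratio is nonincreasing in $w$. So the conditional density of the $p$-value is nondecreasing, and it is uniform at the apex $\delta=0$. Calibration at the apex is thus valid on the whole half-line $\delta\ge0$.

With more than two means, the relevant set of $p$-values need not be an interval. We therefore need the principle in the following form.

**Lemma 2.1 (Apex calibration on a slice).** *Let $U$ have a nondecreasing density $h$ on $(0,1)$. Let $E\subseteq(0,\gamma)$ be measurable, with essential supremum $u^*$ (set $u^*=0$ if $E$ is Lebesgue null). Then*
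$$\mathbb P(U\in E)\le u^*\,\mathbb P(U\in E\text{ or }U>u^*).$$

*Proof.* Assume $u^*>0$, since otherwise both sides vanish. Put $A=\mathbb P(U\in E)$ and $M=\mathbb P(U>u^*)$. Monotonicity gives $A\le u^*h(u^*)$ and $M\ge(1-u^*)h(u^*)$. Hence $(1-u^*)A\le u^*M$, that is, $A\le u^*(A+M)$. ∎

## 3 Slicing framework for many means

Fix $\mu$. The constructions below depend on $\mu$ and are used only in the analysis.

### 3.1 Reducing errors to extreme pairs

An ordered pair $f=(a,b)$ of distinct indices is *admissible* if $\mu_a\le\mu_b$. It is *inverted* if, in addition, $Y_a>Y_b$. Two equal means always give exactly one inverted pair.

For an inverted pair, write $u_f=u_{ab}$ and define
$$J_f=\big[\min\{Y_v:\mu_v\ge\mu_a\},\ \max\{Y_v:\mu_v\le\mu_b\}\big]\supseteq[Y_b,Y_a],$$
$$N_f=\#\{v:Y_v\in[Y_b,Y_a]\}-1,\qquad n_f=\#\{v:Y_v\in J_f\}-1.$$
We call $f$ *extreme* if $J_f=[Y_b,Y_a]$. We call it *bad* if it is extreme and $u_f<\gamma/N_f$.

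**Lemma 3.1 (Errors produce bad pairs).** *If the procedure makes an error, some pair is bad.*

*Proof.* A wrongly declared pair is inverted. Among the inverted pairs whose stretch contains it, choose $f=(a,b)$ with $Y_a-Y_b$ maximal.

If some $v$ had $\mu_v\le\mu_b$ and $Y_v>Y_a$, then $(v,b)$ would be a longer such pair. The same argument applies at the lower end, so $f$ is extreme. Its stretch contains the declared pair and is therefore significant. This stretch has $N_f+1$ members, so (1.1) gives $u_f<\gamma/N_f$. ∎

Order the admissible pairs in any fixed way. If bad pairs exist, call the first one *selected*. Let $B$ be the event that some pair is selected. By Lemma 3.1, $\mathrm{dFWER}\le\mathbb P(B)$.

### 3.2 Constructing the slices

**Lemma 3.2 (Slices).** *In either model, each admissible pair $f=(a,b)$ has a statistic $Z_f$ with the following properties on the event that $f$ is inverted.*

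1. *$Z_f$ determines $Y_v$ for all $v\ne a,b$, and $(Z_f,u_f)$ determines all the data.*
2. *With $Z_f$ fixed and $u_f$ decreasing, $Y_a$ does not decrease and $Y_b$ does not increase.*
3. *Given $Z_f$ and that $f$ is inverted, $u_f$ has a nondecreasing density on $(0,1)$.*

*Proof.* In model (N), put $s=\sqrt{v_a+v_b}$ and
$$W=\frac{Y_a-Y_b}{s},\qquad C=\frac{v_bY_a+v_aY_b}{s^2},\qquad R^2=W^2+\nu S^2.$$
Let $Z_f$ consist of $C$, $R$ and the other observations, omitting $R$ when $\nu=\infty$. We have
$$Y_a=C+v_aW/s,\qquad Y_b=C-v_bW/s.$$
With $R$ fixed, $W>0$ is a decreasing function of $u_f=Q(W/S)$. This proves (1) and (2).

The variable $W\sim\mathcal N(-\delta,1)$, where $\delta=(\mu_b-\mu_a)/s\ge0$, is independent of $C$, $S$ and the other observations. If $\delta=0$, spherical symmetry makes $W/S$ independent of $R$. Then $u_f$ is conditionally uniform. A general $\delta$ multiplies the conditional density by a constant times $e^{-\delta W}$, which is nondecreasing in $u_f$. This proves (3).

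In model (L), let $W=Y_a-Y_b$, and let $p_a,p_b$ be the densities of $Y_a,Y_b$. Given $W=w$, the density of $Y_a$ is proportional to $p_a(y)p_b(y-w)$, and that of $Y_b$ is proportional to $p_a(y+w)p_b(y)$. By log-concavity, the first family increases in $w$ in likelihood ratio order and the second decreases.

Let $V$ be the conditional distribution function of $Y_a$ given $W$, evaluated at $Y_a$. Then $V$ is uniform and independent of $W$. Moreover, $Y_a$ and $Y_b=Y_a-W$ are the $V$-quantiles of their conditional laws. Let $Z_f$ consist of $V$ and the other observations. Properties (1) and (2) follow, and (3) follows from (2.1). ∎

The *slice of $f$* is the family of data sets obtained by keeping $Z_f$ fixed and letting $u_f$ range over its possible values.

### 3.3 Pricing the pairs

For an inverted pair $f$, let $E_f\subseteq(0,\gamma)$ be the set of values $u$ on its slice at which $f$ is selected. Let $u_f^*$ be the essential supremum of $E_f$. Both depend only on $Z_f$. Define the *price*
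$$D_f=\begin{cases}u_f^*/\gamma,&\text{if }u_f\in E_f\text{ or }u_f>u_f^*,\\0,&\text{otherwise.}\end{cases}$$
Note that $u_f\in E_f$ exactly when $f$ is selected in the observed data.

**Lemma 3.3 (Prices bound the error).** *We have*
$$\mathbb P(B)\le\gamma\,\mathbb E\sum_{f\text{ inverted}}D_f.\tag{3.1}$$
*Every price is at most $1$. If $f$ is not selected, then $D_f\le1/n_f$.*

*Proof.* Apply Lemma 2.1 conditionally on $Z_f$ and on $f$ being inverted. This gives
$$\mathbb P(f\text{ is selected})\le\gamma\,\mathbb E\big[D_f\,\mathbf 1\{f\text{ inverted}\}\big].$$
Summing over $f$ proves (3.1). Since $u_f^*\le\gamma$, we have $D_f\le1$.

Suppose $f=(a,b)$ is not selected and $D_f>0$. Then $u_f>u_f^*$, so $u_f^*$ is a limit of points $u\in E_f$ with $u<u_f$. Fix such a $u$, and let $[x,y]$ be the interval spanned by the pair at that point of the slice.

By Lemma 3.2(2), $[x,y]$ contains the observed interval $[Y_b,Y_a]$. The pair is extreme at $u$ and the other observations have not moved, so $[x,y]\supseteq J_f$. Its stretch at $u$ therefore has at least $n_f+1$ members. Since the pair is bad at $u$, we get $u<\gamma/n_f$. Hence $u_f^*\le\gamma/n_f$. ∎

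## 4 Calibration through the inversion graph

The *inversion graph* has vertices $1,\dots,k$, and its edges are the inverted pairs. Write $d_v$ for the degree of $v$. By (3.1), level $\alpha$ follows if the total price never exceeds $k/2$.

### 4.1 A bound for general designs and log-concave errors

**Lemma 4.1 (Neighbors lie in the interval).** *For an edge $f=(a,b)$, the observation of every neighbor of $a$ or $b$ lies in $J_f$. Consequently,*
$$n_f\ge\max(d_a,d_b),\qquad\sum_f\frac1{n_f}\le\frac k2.$$

*Proof.* Let $z\in\{a,b\}$, so that $\mu_a\le\mu_z\le\mu_b$ and $Y_z\in J_f$.

If $(z,v)$ is inverted, then $\mu_v\ge\mu_a$ and $Y_v<Y_z$, so $Y_v\in J_f$. If $(v,z)$ is inverted, then $\mu_v\le\mu_b$ and $Y_v>Y_z$, with the same conclusion. Thus $n_f\ge d_z$. Finally,
$$\sum_f\frac1{n_f}\le\frac12\sum_{f=(a,b)}\Big(\frac1{d_a}+\frac1{d_b}\Big)\le\frac k2.\qquad∎$$

**Theorem 4.2 (General bound).** *In models (N) and (L), for all $k\ge2$, $\alpha\in(0,1)$ and $\mu\in\mathbb R^k$,*
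$$\mathrm{dFWER}(\mu)\le\frac{\alpha}{1-2\alpha/k}.$$
*In particular, Ryan's procedure run at level $\alpha/(1+2\alpha/k)$ has directional error rate at most $\alpha$.*

*Proof.* By Lemmas 3.3 and 4.1, the unselected edges have total price at most $k/2$. On $B$ there is one selected edge, whose price is at most $1$. Hence
$$\mathbb P(B)\le\gamma\big(k/2+\mathbb P(B)\big)=\alpha+\gamma\,\mathbb P(B).$$
Rearranging gives the first claim, and substitution gives the second. ∎

### 4.2 The nominal level in the balanced normal layout

We now remove the term $\gamma\,\mathbb P(B)$. Assume balanced model (N) and $\alpha\le k/8$. Rescale so that $v_a=1/2$. On the slice of a pair, its two observations then move symmetrically about their midpoint.

The selected edge can be expensive because its stretch may lose members when it is shortened. We show that the edges joining it to those members are cheap, and that the rest of the graph can pay for them. This requires one tail estimate.

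**Lemma 4.3 (Halving a Student tail).** *Let $T\ge3/2$ and $2T^2<\nu\le\infty$. Put $\lambda=\frac32(1-2T^2/\nu)^{-1/2}$. Then $Q(\lambda T)\le Q(T)/2$.*

*Proof.* Let $g$ be the density of $t_\nu$. Since $g(\lambda t)/g(t)$ decreases in $t>0$, a change of variables gives
$$Q(\lambda T)\le Q(T)\,\frac{\lambda g(\lambda T)}{g(T)}.$$
For finite $\nu$, put $x=T^2/\nu<1/2$. Then $1+\lambda^2x=(1+x/4)/(1-2x)$, and so
$$\frac{\lambda g(\lambda T)}{g(T)}=\frac32(1-2x)^{\nu/2}\Big(\frac{1+x}{1+x/4}\Big)^{(\nu+1)/2}\le\frac32\exp\Big(-T^2+\frac38(T^2+x)\Big).$$
The right side is at most $\frac32e^{-39/32}<\frac12$. For $\nu=\infty$, the ratio equals $\frac32e^{-5T^2/8}$, which satisfies the same bound. ∎

For the next two lemmas, fix data in $B$. Let $e=(i,j)$ be the selected edge, and write $N=N_e$.

Fix also $u\in E_e$ with $u\ge u_e$. At this point of its slice, $e$ spans an interval $[x,y]\subseteq[Y_j,Y_i]$ with the same midpoint. Let its stretch there have $n+1$ members. Since $e$ is bad at $u$,
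$$u/\gamma<1/n.\tag{4.1}$$

The members lost in passing from $[Y_j,Y_i]$ to $[x,y]$ form the sets
$$H=\{l:y<Y_l<Y_i\},\qquad L=\{l:Y_j<Y_l<x\}.$$
Since $e$ is extreme at $u$, we have $\mu_l>\mu_j$ for $l\in H$ and $\mu_l<\mu_i$ for $l\in L$. In the observed graph, each $l\in H$ is therefore adjacent to $i$ but not to $j$. Each $l\in L$ is adjacent to $j$ but not to $i$. Define the set of edges
$$F=\{(i,l):l\in H\}\cup\{(l,j):l\in L\}.$$

**Lemma 4.4 (Edges to lost members are cheap).** *Every $f\in F$ has $D_f\le1/(2N)$.*

*Proof.* Take $f=(i,l)$ with $l\in H$. The other case is its mirror image. Put
$$W=Y_i-Y_j,\qquad W_0=Y_i-Y_l,\qquad T=W/S.$$
The observation $Y_l$ lies above the midpoint of $e$, so $W_0<W/2$.

Since $H$ is nonempty, $N\ge2$. Hence
$$Q(T)=u_e<\gamma/N\le\alpha/k\le1/8.$$
Jensen's inequality and $\mathbb ES\le1$ give $Q(3/2)\ge2(1-\Phi(3/2))>1/8$, where $\Phi$ is the standard normal distribution function. So $T>3/2$.

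Let $u'\in E_f$. Write $W'$ for the length of $f$ and $S'$ for the scale estimate at that point of its slice. There $f$ is extreme and $\mu_j\ge\mu_i$, so the lower endpoint of $f$ is at most $Y_j$. The midpoint of $f$ is still $(Y_i+Y_l)/2$. Therefore
$$W'\ge Y_i+Y_l-2Y_j=2W-W_0\ge\tfrac32W.$$
For finite $\nu$, the quantity $R$ is constant on the slice, so
$$\nu S'^2=\nu S^2+W_0^2-W'^2\le\nu S^2-4W(W-W_0)\le\nu S^2-2W^2.$$
It follows that $2T^2<\nu$ and $W'/S'\ge\lambda T$, with $\lambda$ as in Lemma 4.3. This also holds for $\nu=\infty$. Hence
$$u'=Q(W'/S')\le Q(T)/2<\gamma/(2N).$$
Since $u'\in E_f$ was arbitrary, $u_f^*\le\gamma/(2N)$. ∎

Now give $e$ the price $u/\gamma$, and keep all other prices. Let $\ell_v$ be the sum of the prices of the edges at $v$ that do not belong to $F$. Put $r_v=1-\ell_v$.

**Lemma 4.5 (Unused capacity).** *We have $r_v\ge0$ for every $v$, and $\sum_vr_v\ge|F|/N$.*

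*Proof.* By Lemmas 3.3 and 4.1, every edge other than $e$ at a vertex $v$ has price at most $1/d_v$. This gives $r_v\ge0$ for $v\ne i,j$.

Since $e$ is extreme, Lemma 4.1 places all neighbors of $i$ in $[Y_j,Y_i]$. None belongs to $L$, and the edges to $H$ lie in $F$. So the number $d'$ of edges at $i$ outside $F$ satisfies $d'\le\min(n,d_i)$. Each of them has price at most $1/d'$, where we use (4.1) for $e$. Thus $r_i\ge0$, and likewise $r_j\ge0$.

Fix $l\in H$, and let $O_l$ be the set of neighbors $o$ of $l$ with $Y_o>Y_i$. Any neighbor $v$ below $l$ has $\mu_v\ge\mu_l>\mu_i$, so $Y_v\ge Y_j$ because $e$ is extreme. At most $N$ neighbors of $l$ lie in $[Y_j,Y_i]$. Therefore
$$|O_l|\ge d_l-N.\tag{4.2}$$

Let $o\in O_l$. Then $\mu_o\le\mu_l$, and $\mu_o>\mu_j$ because $e$ is extreme. In particular, $o$ is not adjacent to $i$.

Consider any edge $f=(a,b)$ at $o$. The upper endpoint of $J_f$ is at least $Y_o>Y_i$. Its lower endpoint is at most $Y_l<Y_i$, since $\mu_l\ge\mu_o\ge\mu_a$. So $J_f$ contains $Y_i$, in addition to the observations of $o$ and its neighbors. This gives $D_f\le1/(d_o+1)$, and hence
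$$r_o\ge\frac1{d_o+1}.$$

At $l$, exactly one edge belongs to $F$. All other edges have price at most $1/d_l$, and the edge to $o\in O_l$ also has price at most $1/(d_o+1)$. Therefore
$$r_l\ge\frac1{d_l}+\sum_{o\in O_l}\Big(\frac1{d_l}-\frac1{d_o+1}\Big)_+.$$
For $s,t\ge0$ we have $(s-t)_++t/N\ge s/N$. Combining this with the last two displays and (4.2) gives
$$r_l+\frac1N\sum_{o\in O_l}r_o\ge\frac1{d_l}+\frac{|O_l|}{Nd_l}\ge\frac1N.$$
Sum over $l\in H$. Since $|H|\le N$, each $r_o$ receives total weight at most one, so
$$\sum_{v\in H}r_v+\sum_{v:\,Y_v>Y_i}r_v\ge\frac{|H|}N.$$
The mirror argument gives
$$\sum_{v\in L}r_v+\sum_{v:\,Y_v<Y_j}r_v\ge\frac{|L|}N.$$
These four sets of vertices are disjoint, and $|F|=|H|+|L|$. ∎

**Theorem 4.6 (Directional control at the nominal level).** *In balanced model (N), let $k\ge2$, $1\le\nu\le\infty$, and $\alpha\in(0,1)$ with $\alpha\le k/8$. Then Ryan's procedure satisfies*
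$$\sup_{\mu\in\mathbb R^k}\mathrm{dFWER}(\mu)\le\alpha.$$

*Proof.* Outside $B$, the total price is at most $k/2$ by Lemmas 3.3 and 4.1.

On $B$, take any $u\in E_e$ with $u\ge u_e$. Lemmas 4.4 and 4.5 give
$$\frac u\gamma+\sum_{f\ne e}D_f=\frac12\sum_v\ell_v+\sum_{f\in F}D_f\le\frac k2-\frac{|F|}{2N}+\frac{|F|}{2N}=\frac k2.$$
Because $u_e\in E_e$, the supremum of these values $u$ is at least $u_e^*=\gamma D_e$. So the total price is at most $k/2$ on $B$ as well. By (3.1),
$$\mathrm{dFWER}(\mu)\le\mathbb P(B)\le\gamma k/2=\alpha.\qquad∎$$

**Remark 4.7 (Sharpness).** Let $k$ be even and $\nu=\infty$. Arrange the means in equal pairs, and let the gaps between pairs tend to infinity. The error probability then tends to
$$1-(1-2\alpha/k)^{k/2}\ge\alpha-\alpha^2/2.$$
Both theorems are therefore sharp to first order in $\alpha$.

## 5 Discussion

Ryan's procedure can be used with sign claims in the balanced normal layout without changing its critical values. Its declarations also give simultaneous bounds on the ranks of all $k$ means. The argument uses apex calibration only on one-dimensional slices, where log-concavity supplies the required monotonicity. The inversion graph then accounts for the shared error budget.

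Two questions are not settled here. First, for unequal sample sizes and for non-normal errors, our bound exceeds $\alpha$ by a term of order $\alpha^2/k$. For example, it is below $0.0506$ when $k=10$ and $\alpha=0.05$. The step that does not extend is Lemma 4.4, which uses the symmetric motion of a pair on its slice.

Second, our theorems concern Ryan's original thresholds (1.1). They do not cover the more powerful studentized range versions [4, 16]. Those thresholds exploit the overlap between pairwise exceedances, so their prices would have to be controlled on average rather than for every data set.
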